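\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\dfn}[1]{{\sl #1}}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\step}[1]{\par\medskip\noindent(#1)\ \ }

\begin{document}
\title{Saturation numbers for hypergraphs with\\ prescribed minimum codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph is \dfn{$K_p^r$-saturated} if it has no clique on $p$ vertices but acquires one whenever a new edge is added. Let $sat_t^r(n,p)$ be the least number of edges in such a hypergraph on $n$ vertices in which every $r-1$ vertices lie in at least $t$ edges. Day proved that $sat_t^2(n,p)=tn-O(1)$, and conjectured that $sat_t^r(n,p)=tn^{r-1}/(r-1)!+O(n^{r-2})$ whenever $1\le p-r\le t$. The case $t=p-r$ follows from a 1965 theorem of Bollob\'as. We show that the conjecture fails for every $r\ge3$ and every $t>p-r$. We also find the correct asymptotics: if $r\ge3$ and $t-p$ is sufficiently large in terms of $r$, then
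\[
sat_t^r(n,p)=\left(p-r+\frac{t-p+r}{r-1}+o(1)\right)\binom n{r-1}.
\]
For $r=3$ it suffices that $t\ge p+3$. For all remaining $t$, we determine the coefficient of $\binom n{r-1}$ up to an additive error smaller than one.
\end{abstract}

\section{Introduction}

An \dfn{$r$-graph} is a finite $r$-uniform hypergraph with no repeated edges. We write $e(G)$ for the number of edges of an $r$-graph $G$, and $\deg(v)$ for the number of edges containing a vertex $v$. We abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$. For a set $Y$ of $r-1$ vertices, $N_G(Y)$ is the set of vertices $x$ such that $Y+x$ is an edge, and $d_G(Y)=|N_G(Y)|$ is the \dfn{codegree} of $Y$. A \dfn{clique} is a vertex set all of whose $r$-subsets are edges, and $K_p^r$ is the complete $r$-graph on $p$ vertices. We put $[n]=\{1,\dots,n\}$, and $\ind(P)$ is $1$ or $0$ according as $P$ is true or false. Asymptotic notation refers to $n\to\infty$ with the other parameters fixed.

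An $r$-graph is \dfn{$K_p^r$-saturated} if it is $K_p^r$-free and no edge can be added to it without creating a $K_p^r$. Erd\H os, Hajnal and Moon~\cite{EHM} found the sparsest such graphs in 1964, and Bollob\'as~\cite{Bol} extended their result to all $r$.

\begin{thm}\label{bol}
For $n\ge p>r\ge2$, a $K_p^r$-saturated $r$-graph on $n$ vertices has at least $\binom nr-\binom{n-p+r}r$ edges. Equality is attained by taking all $r$-sets that meet a fixed set of $p-r$ vertices.
\end{thm}

This extremal $r$-graph has minimum codegree $p-r$. For $t\ge p-r$, let $sat_t^r(n,p)$ be the least number of edges in a $K_p^r$-saturated $r$-graph on $n$ vertices with minimum codegree at least $t$. For graphs, the problem goes back to Duffus and Hanson~\cite{DH}. Alon, Erd\H os, Holzman and Krivelevich~\cite{AEHK} showed that $sat_t^2(n,p)=tn-o(n)$, and Pikhurko~\cite{Pik} improved the error term. Day~\cite{Day} then proved the following, which for $p=3$ had been conjectured by Bollob\'as.

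\begin{thm}\label{day}
If $1\le p-2\le t$, then $sat_t^2(n,p)=tn-O(1)$.
\end{thm}

Calbet~\cite{Cal} later found the order of growth in $t$ of the constant term. Day also considered hypergraphs (see the arXiv version of~\cite{Day}). He constructed $K_p^r$-saturated $r$-graphs with minimum codegree $t$ and $tn^{r-1}/(r-1)!+O(n^{r-2})$ edges, and conjectured that they are essentially optimal.

\begin{conj}\label{conj}
If $r\ge2$ and $1\le p-r\le t$, then
\[
sat_t^r(n,p)=\frac{tn^{r-1}}{(r-1)!}+O(n^{r-2}).
\]
\end{conj}

Theorems~\ref{bol} and~\ref{day} give the cases $t=p-r$ and $r=2$, and we know of no other case that has been decided. In this paper we decide all of them. From now on we write
\[
k=r-1,\qquad q=p-r,\qquad \ell=t-q,
\]
so that the conjectured coefficient of $\binom nk$ is $q+\ell$. Our two main results show that the true coefficient is $q+\ell/k$ when $\ell$ is large. The first concerns $3$-graphs.

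\begin{thm}\label{three}
Let $r=3$ and $q,\ell\ge1$. If $\ell\ge6$, then
\[
sat_t^3(n,p)=\left(q+\frac\ell2+o(1)\right)\binom n2.
\]
If $\ell\le5$, then
\[
\left(q+\frac\ell2-o(1)\right)\binom n2\le sat_t^3(n,p)\le\left(q+\frac\ell2+\frac{\ell}{2\ell+2}+o(1)\right)\binom n2.
\]
\end{thm}

\begin{thm}\label{large}
For every $r\ge4$ there is an integer $\ell_0$ such that the following hold for all $q,\ell\ge1$.
\begin{itemize}
\item[(a)] $\left(q+\ell/k-o(1)\right)\binom nk\le sat_t^r(n,p)\le\left(q+\lceil\ell/k\rceil+o(1)\right)\binom nk$.
\item[(b)] If $\ell=1$, then $sat_t^r(n,p)\le\left(q+1-(k-1)2^{-k}+o(1)\right)\binom nk$.
\item[(c)] If $\ell\ge\ell_0$, then $sat_t^r(n,p)=\left(q+\ell/k+o(1)\right)\binom nk$.
\end{itemize}
\end{thm}

In every case these theorems give an upper bound with coefficient strictly below $q+\ell$.

\begin{cor}
Conjecture~\ref{conj} is true if and only if $r=2$ or $t=p-r$.
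\end{cor}

Our approach has a parallel in the work of Rolek and Song~\cite{RS} on saturation for Ramsey-minimal graphs. They split a saturated graph into a red part and a blue part and count the two separately. In their constructions almost every red edge goes to one of a few vertices of large degree, and so is charged to a single vertex of small degree. The blue edges form disjoint cliques, and each is shared by two vertices of small degree. Theorem~\ref{day} says that such sharing saves nothing in a $K_p$-saturated graph. We find that for $r\ge3$ the same two-part structure appears with only one color available. Almost every $k$-set must pay in full for $q$ of its edges, but its other edges can come from a packing of cliques, and each of them can be shared among $k$ different $k$-sets.

\medskip
\noindent{\bf Remark.} The smallest case already shows the effect. Take $N\ge3$ disjoint pairs of vertices, and on the union of any two of them place three of the four triples. Add a vertex $h$ that forms an edge with every pair of old vertices except these $N$ pairs. This $3$-graph is $K_4^3$-saturated and has minimum codegree two. It has $n=2N+1$ vertices and $7\binom N2\sim\frac78n^2$ edges, whereas Conjecture~\ref{conj} predicts $n^2+O(n)$.
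\medskip

All our upper bounds use the next lemma, which supplies the unshared edges and repairs a prescribed family of deficient $k$-sets. A non-edge $e$ of an $r$-graph is \dfn{closed} if there is a vertex $x\notin e$ such that all other $r$-subsets of $e+x$ are edges, and it is \dfn{open} otherwise. For a family $\Gamma$ of $k$-sets, $\op(H,\Gamma)$ is the number of open non-edges of $H$ that contain a member of $\Gamma$.

\begin{lem}\label{build}
Let $r\ge3$ and $q,\ell\ge1$, and let $H$ be a $K_{r+1}^r$-free $r$-graph on a set $V$ of $n-q-2r(\ell+r)$ vertices. Let $\Gamma$ be a family of $O(n^{k-1})$ $k$-subsets of $V$, let $\mc W$ be a family of $(k-1)$-subsets of $V$, and let $\mc B$ be the family of $k$-subsets of $V$ that contain a member of $\mc W$. Suppose that
\begin{itemize}
\item[(a)] every edge of $H$ contains a member of $\Gamma$, and $\Gamma\cap\mc B=\emptyset$;
\item[(b)] $d_H(Z)\ge\ell+1$ for all $Z\in\Gamma$, and $d_H(Y)\ge\ell$ for all $Y\notin\Gamma\cup\mc B$.
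\end{itemize}
Then $sat_t^r(n,p)\le q\binom nk+e(H)+\op(H,\Gamma)+\ell|\mc B|+O(n^{k-1})$.
\end{lem}

\begin{proof}
Add a set $S=\{h\}\cup S_1\cup S_2$ of new vertices with $|S_1|=|S_2|=r(\ell+r)$, and fix $A\subseteq S_1$ with $|A|=\ell$. Label the vertices with elements of $\Z_r$ so that each label occurs $\ell+r$ times in each $S_i$, and all other vertices have label $0$. Below, $Y$ denotes a $k$-subset and $W$ a $(k-1)$-subset of $V$. Let $G_0$ consist of $H$ and the following edges:
\begin{itemize}
\item[(E1)] $Y+h$ for $Y\notin\Gamma$, and $Y+a$ for $Y\in\mc B$ and $a\in A$;
\item[(E2)] $W+s+s'$ for $s,s'$ in two different sets among $\{h\},S_1,S_2$, except for the sets $W+h+a$ with $W\in\mc W$ and $a\in A$;
\item[(E3)] every $r$-set with label sum $1$ that has at least three vertices in $S$, two of them in the same $S_i$.
\end{itemize}

Suppose that $G_0$ has a clique $X$ of size $r+1$, and let $j=|X\cap S|$. Then $j\ge1$. If $j=1$, then $X\setminus S$ is an edge of $H$ and contains some $Z\in\Gamma$, but $Z$ lies in no edge of type (E1). If $j=2$, then (E1) and (E2) force $X=Y+h+a$ with $a\in A$ and $Y\in\mc B$, and $X$ contains one of the exceptions in (E2). If $j=3$, then (E2) puts the three vertices of $X\cap S$ in three different sets, so deleting a vertex of $V$ from $X$ leaves a non-edge. If $j\ge4$, then all $r$-subsets of $X$ have label sum $1$. This makes all labels in $X$ equal, and then the sum of $r$ of them is $0$. Hence $G_0$ is $K_{r+1}^r$-free.

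Every $k$-set has codegree at least $\ell+1$ in $G_0$. For subsets of $V$ this follows from (b) and (E1). A $k$-set with exactly one vertex in $S$ is extended by all of $S_1$ or all of $S_2$. A $k$-set with at least two vertices in $S$ meets some $S_i$, and at least $\ell+r-k=\ell+1$ vertices of $S_i$ extend it to an edge of type (E3).

We now count the open non-edges of $G_0$. The vertex $h$ closes every $r$-subset of $V$ that contains no member of $\Gamma$. It also closes every non-edge $Y+s$ with $Y\notin\Gamma$ and $s\in S$. Indeed, here $s\ne h$, and if $s\in A$ then $Y\notin\mc B$. Only $O(n^{k-1})$ other $r$-sets meet $S$. Thus $G_0$ has at most $\op(H,\Gamma)+O(n^{k-1})$ open non-edges. Any maximal $K_{r+1}^r$-free $r$-graph $G_1\supseteq G_0$ on $V\cup S$ therefore has at most $\binom nk+e(H)+\op(H,\Gamma)+\ell|\mc B|+O(n^{k-1})$ edges.

Finally, add $q-1$ vertices to $G_1$, together with all $r$-sets that meet them. The result has $n$ vertices, is $K_p^r$-saturated, and has minimum codegree at least $\ell+1+q-1=t$. At most $(q-1)\binom nk$ edges were added in this step.
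\end{proof}

Section~\ref{sec:low} contains a structural lemma on sparse $K_p^r$-saturated $r$-graphs, which gives all our lower bounds. Theorems~\ref{three} and~\ref{large} are then proved in Sections~\ref{sec:three} and~\ref{sec:large}, respectively.

\section{$K_p^r$-saturated hypergraphs}\label{sec:low}

A $K_p$-saturated graph with $O(n)$ edges has a vertex cover of size $o(n)$; see~\cite{AEHK,Pik,Cal}. We need a hypergraph version of this fact, and we derive it from the removal lemma. The latter is due to Ruzsa and Szemer\'edi~\cite{RuSz} for $k=2$, and in general to Gowers~\cite{Gow} and to Nagle, R\"odl, Schacht and Skokan~\cite{NRS,RSk}.

\begin{thm}\label{removal}
For all $k\ge2$ and $\gamma>0$ there is $\delta(k,\gamma)>0$ such that every $k$-graph with $N$ vertices and at most $\delta(k,\gamma)N^{k+1}$ copies of $K_{k+1}^k$ can be made $K_{k+1}^k$-free by deleting at most $\gamma N^k$ edges.
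\end{thm}

We also use the following consequence of the Kruskal--Katona theorem (see \cite[Exercise~13.31]{Lov}): a $k$-graph with $m$ edges has at most $m^{1+1/k}$ copies of $K_{k+1}^k$.

\begin{lem}\label{structure}
Let $p>r\ge3$ and $c,\varepsilon>0$, and let $n$ be sufficiently large. If $G$ is a $K_p^r$-saturated $r$-graph with $n$ vertices and at most $cn^k$ edges, then there is a family $\mc R$ of at most $\varepsilon n^k$ $k$-sets such that
\begin{itemize}
\item[(a)] every $k$-set $Y\notin\mc R$ lies in at least $q$ edges whose other $k$-subsets are all in $\mc R$;
\item[(b)] every edge contains a member of $\mc R$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\gamma=\varepsilon/4$ and $D=\lceil rc/\gamma\rceil$. Let $\mc R_1$ be the family of $k$-sets of codegree greater than $D$, so that $|\mc R_1|\le\gamma n^k$. Fix $Y\notin\mc R_1$. For each $x\notin Y\cup N_G(Y)$, adding the edge $Y+x$ creates a clique $(Y+x)\cup Q_x$ with $|Q_x|=q$ and $Q_x\subseteq N_G(Y)$. There are at most $2^D$ possible sets $Q_x$, so one set $Q$ occurs for more than $D$ vertices $x$. For $z\in Q$ and $y\in Y$, all these vertices lie in $N_G(Y-y+z)$, and so $Y-y+z\in\mc R_1$. Thus (a) holds for any $\mc R\supseteq\mc R_1$.

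To prove (b), we define constants that do not depend on $G$ or $n$. Let $\eta_1=1$. Given $\eta_i$, put
\[
M_i=\lceil rc/\eta_i\rceil,\qquad K_i=2^{2^{M_i}},\qquad \delta_i=\delta\bigl(k,\gamma r^{-k}K_i^{-r}\bigr),
\]
and choose $\eta_{i+1}\in(0,\eta_i)$ with $rc\,\eta_{i+1}^{1/k}\le\delta_i/2$. The degrees of $G$ sum to at most $rcn^k$. Hence for some $i\le\lceil rc/\gamma\rceil$ the set $U=\{v:\eta_{i+1}n^k\le\deg(v)<\eta_in^k\}$ has degree sum at most $\gamma n^k$. Let $T=\{v:\deg(v)\ge\eta_in^k\}$, so that $|T|\le M_i$. Let $\mc R_2$ consist of the $k$-sets $Y$ such that $Y$ meets $T$ or $N_G(Y)$ meets $U$. Then $|\mc R_2|\le2\gamma n^k$ for large $n$.

For a $k$-set $Y\notin\mc R_2$, let $\pi(Y)$ be the family of $q$-sets $Q\subseteq T$ such that $Y\cup Q$ is a clique. The function $\pi$ takes at most $K_i$ values. Call an $r$-set $e$ \dfn{exposed} if none of its $k$-subsets is in $\mc R_2$ and the families $\pi(Y)$, for $Y\subset e$, have no common member. A set $Q\subseteq T$ is such a common member exactly when all $r$-subsets of $e\cup Q$ other than $e$ are edges. Since $G$ is $K_p^r$-free, every edge that contains no member of $\mc R_2$ is exposed.

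\step{1} There are at most $\delta_in^r$ exposed sets.
\medskip

Let $e$ be an exposed non-edge. Adding $e$ creates a clique $e\cup Q$ with $|Q|=q$, and $Q\not\subseteq T$. Choose $z\in Q\setminus T$. Then $z\in N_G(Y)$ for every $k$-set $Y\subset e$. It follows that $z\notin U$, so $\deg(z)<\eta_{i+1}n^k$. It also follows that $e$ is a clique in the $k$-graph $\{Y:z\in N_G(Y)\}$, which has $\deg(z)$ edges. The number of exposed non-edges is therefore at most
\[
\sum_{z\notin T\cup U}\deg(z)^{1+1/k}\le\eta_{i+1}^{1/k}n\cdot rcn^k\le\delta_in^r/2.
\]
As $e(G)\le cn^k$, this proves (1).

\step{2} There is a family $\mc R_3$ of at most $\gamma n^k$ $k$-sets such that every exposed set contains a member of $\mc R_3$.
\medskip

Let $\sigma=(\pi_1,\dots,\pi_r)$ be a sequence of values of $\pi$ with no common member. Define a $k$-graph $J_\sigma$ on $V(G)\times[r]$ as follows. For $a\in[r]$, the set $\{(v_j,j):j\ne a\}$ is an edge if the $v_j$ form a $k$-set $Y\notin\mc R_2$ with $\pi(Y)=\pi_a$. A copy of $K_r^k$ in $J_\sigma$ is an ordering of an exposed set. Conversely, every ordering of an exposed set is such a copy for some $\sigma$. By (1), $J_\sigma$ has at most $r!\,\delta_in^r\le\delta_i(rn)^r$ copies. By Theorem~\ref{removal}, they can be destroyed by deleting at most $\gamma K_i^{-r}n^k$ edges. There are at most $K_i^r$ sequences $\sigma$, and projecting all the deleted edges to $V(G)$ gives $\mc R_3$. This proves (2).

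\medskip
The family $\mc R=\mc R_1\cup\mc R_2\cup\mc R_3$ has the required properties.
\end{proof}

\begin{cor}\label{lower}
If $r\ge3$ and $q,\ell\ge1$, then $sat_t^r(n,p)\ge(q+\ell/k-o(1))\binom nk$.
\end{cor}

\begin{proof}
Let $G$ be $K_p^r$-saturated with $n$ vertices and minimum codegree at least $t$. We may assume that $e(G)\le tn^k$. Take $\mc R$ from Lemma~\ref{structure} with $c=t$. Let each edge divide a unit charge equally among its $k$-subsets outside $\mc R$, if it has any. By (b), it has at most $k$ of them. By (a), each $Y\notin\mc R$ receives $1$ from each of $q$ edges, and it receives at least $1/k$ from each of $\ell$ further edges. Hence $e(G)\ge(q+\ell/k)\bigl(\binom nk-\varepsilon n^k\bigr)$, where $\varepsilon>0$ is arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{three}}\label{sec:three}

By Corollary~\ref{lower}, only the upper bounds remain. Put $m=\ell+1$. We first choose a graph $F$ on $[m]$ and assign a maximal clique $I(xx')$ of $F$ to each pair $xx'$ of elements of $[m]$. For $y\in[m]$, let $L_y$ be the graph formed by the pairs $xx'$ with $y\in I(xx')$.

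If $\ell\le5$, let $F$ have no edges and let each $I(xx')$ be an arbitrary single vertex.

If $\ell\ge6$, let $F$ be the disjoint union of a triangle and a cycle of length $m-3\ge4$, and mark one vertex in each component. When $m$ is even, decompose $K_m$ into $m-1$ perfect matchings. Assign the triangle to all pairs in two of them, and assign the $m-3$ edges of the cycle bijectively to the other matchings. When $m$ is odd, decompose $K_m$ into $(m-1)/2$ Hamilton cycles. Assign the triangle to one of them, and assign the $(m-3)/2$ edges of a perfect matching of the cycle bijectively to the others. Each $L_y$ is then a union of two perfect matchings or a Hamilton cycle. In particular, it is $2$-regular and triangle-free.

Let $V$ be as in Lemma~\ref{build}. Divide it into copies $V_1,\dots,V_N$ of $[m]$ and fewer than $m$ leftover vertices, and write $y_i$ for the copy of $y$ in $V_i$. Fix a tournament on $[N]$ in which every in-degree exceeds $\ell$. Let $H$ have the following edges:
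\begin{itemize}
\item[(i)] $y_iy_i'x_j$ whenever $i\to j$, $x\in[m]$, and $y,y'$ are distinct and nonadjacent in $F$;
\item[(ii)] $x_jx_j'y_i$ whenever $i\to j$ and $y\in I(xx')$;
\item[(iii)] $y_iy_i'z_i$ whenever $yy'\in E(F)$ and $z$ is the marked vertex of the other component.
\end{itemize}
Edges of type (iii) occur only when $\ell\ge6$. Let $\Gamma$ consist of the pairs inside the sets $V_i$, and let $\mc W$ consist of the leftover singletons. Then Lemma~\ref{build}(a) holds and $|\mc B|=O(n)$.

\step{1} $H$ is $K_4^3$-free.

\begin{proof}
Every edge lies in the union of two sets $V_i$, so a clique $X$ of size four lies in $V_i\cup V_j$ for some $i\to j$. If $X=\{y_i,y_i',x_j,x_j'\}$, then $y,y'$ are nonadjacent in $F$ and both lie in the clique $I(xx')$, which is impossible. If $X$ has three vertices in $V_i$ and one in $V_j$, then it contains an edge of type (iii), and hence a non-edge $y_iy_i'x_j$ with $yy'\in E(F)$. If $X$ has three vertices in $V_j$ and one in $V_i$, then $\ell\ge6$ and some $L_y$ has a triangle. Finally, suppose that $X$ lies in a single copy of $[m]$. No edge lies within one component of $F$, so $X$ has two vertices in each component. But two vertices of the same component lie in at most one edge of type (iii).
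\end{proof}

\step{2} $\op(H,\Gamma)=O(n)$.

\begin{proof}
Only $O(n)$ triples containing a member of $\Gamma$ lie in a single $V_i$ or contain a leftover vertex. We show that every other non-edge containing a member of $\Gamma$ is closed. Let $i\to j$. A non-edge $y_iy_i'x_j$ has $yy'\in E(F)$, and it is closed by the vertex $z_i$ from (iii). A non-edge $x_jx_j'y_i$ has $y\notin I(xx')$. By maximality, some $y'\in I(xx')$ is nonadjacent to $y$ in $F$, and $y_i'$ closes this non-edge.
\end{proof}

By (ii), a pair in $V_j$ has a neighbor in each $V_i$ with $i\to j$, so its codegree is at least $\ell+1$. Now consider a pair $y_ix_j$ with $i\to j$. If $\ell\ge6$, it lies in $m-3$ edges of type (i) and two of type (ii), so its codegree is exactly $\ell$. Each of these edges contains two such pairs, and thus $e(H)=\frac\ell2\binom n2+O(n)$. If $\ell\le5$, the pair lies in $m-1=\ell$ edges of type (i). In this case $V_i\cup V_j$ contains $(m+1)\binom m2$ edges, and so
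\[
e(H)=\frac{m^2-1}{2m}\binom n2+O(n)=\left(\frac\ell2+\frac\ell{2\ell+2}\right)\binom n2+O(n).
\]
In both cases Lemma~\ref{build}(b) holds, and Theorem~\ref{three} follows. \qed

\section{Proof of Theorem~\ref{large}}\label{sec:large}

Throughout this section $k\ge3$. The lower bounds are again given by Corollary~\ref{lower}. For the upper bounds we need two results from design theory. The first was proved by Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL} and independently by Delcourt and Postle~\cite{DP}.

\begin{thm}\label{girth}
For fixed $b\ge k\ge3$, there is a family of $b$-subsets of $[N]$, called blocks, such that all but $o(N^{k-1})$ of the $(k-1)$-subsets of $[N]$ lie in a block, and any $j$ blocks with $2\le j\le k$ span more than $(b-k+1)j+k-1$ points.
\end{thm}

Taking $j=2$ shows that no $k-1$ points lie in two blocks. An integer-valued function on the $i$-subsets of $[b]$ is an \dfn{integral $j$-design of index $\lambda$} if, for every $j$-set, its values on the $i$-sets containing that $j$-set sum to $\lambda$. The second result is due to Graver and Jurkat~\cite{GJ}; see also Wilson~\cite{Wil} for (a) and Graham, Li and Li~\cite{GLL} for (b).

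\begin{thm}\label{integral}
Let $1\le j<i$ and $b>i+j$.
\begin{itemize}
\item[(a)] An integral $j$-design of index $\lambda$ on the $i$-subsets of $[b]$ exists if $\binom{i-a}{j-a}$ divides $\lambda\binom{b-a}{j-a}$ for all $0\le a\le j$.
\item[(b)] Every such design of index $0$ is a sum of designs of index $0$, each supported on the $i$-subsets of some set of $i+j+1$ points.
\end{itemize}
\end{thm}

We begin with a construction common to all three parts of Theorem~\ref{large}. Let $V$ be as in Lemma~\ref{build}, fix $b\ge k$ and a finite nonempty set $\Lambda$, and put $N=\lfloor|V|/|\Lambda|\rfloor$. Regard $[N]\times\Lambda$ as a subset of $V$, and take blocks in $[N]$ from Theorem~\ref{girth}. The vertex $(u,\lambda)$ lies \dfn{over} the point $u$. A subset $X$ of $[N]\times\Lambda$ is \dfn{transversal} if its vertices lie over distinct points, and $\overline X$ denotes the set of these points. Suppose that for each block $B$ we are given
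\begin{itemize}
\item a family $E_B$ of transversal $r$-sets over $B$, no two of which share $k$ vertices;
\item for each vertex $x$ over $[N]\setminus B$, a family $O_B(x)$ obtained by choosing one $k$-subset from each member of $E_B$.
\end{itemize}
Let $H$ consist of the members of all the families $E_B$, and all sets $Z+x$ such that, for some block $B$, the vertex $x$ is over $[N]\setminus B$ and $Z\notin O_B(x)$ is a transversal $k$-set over $B$. At most one block contains $k$ of the points below a transversal $r$-set, so at most one block is relevant to whether it is an edge.

Let $\Gamma$ be the family of transversal $k$-sets over blocks. Let $\mc W$ be the family of $(k-1)$-subsets of $V$ that are not transversal sets over a block. Then $|\Gamma|=O(n^{k-1})$, $|\mc B|=o(n^k)$, and Lemma~\ref{build}(a) holds.

\step{1} $H$ is $K_{r+1}^r$-free, and $\op(H,\Gamma)=O(n^{k-1})$.

\begin{proof}
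Suppose that $X$ is a clique of size $k+2$. Then $X$ is transversal. Assume first that $X=e+x$, where $e$ is over a block $B$. Then $e\in E_B$. If $x$ is also over $B$, then $X$ contains two members of $E_B$ sharing $k$ vertices. Otherwise $e$ contains some $Z\in O_B(x)$, and $Z+x$ is a non-edge. Thus every block contains at most $k$ points of $\overline X$.

Let $B_1,\dots,B_j$ be the blocks that contain exactly $k$ points of $\overline X$. The pairs $\overline X\setminus B_i$ cover $\overline X$, since every $r$-subset of $X$ is an edge. They are disjoint, since two blocks share at most $k-2$ points. Hence $j=(k+2)/2$, and so $3\le j\le k$. These blocks span at most $k+2+j(b-k)\le(b-k+1)j+k-1$ points, contrary to Theorem~\ref{girth}.

If $Z\in O_B(x)$ was chosen from $e\in E_B$, then no other $k$-subset of $e$ is in $O_B(x)$, so $Z+x$ is closed. Thus if $Z\in\Gamma$ is over $B$ and $Z+x$ is an open non-edge, then $x$ is over $B$ or outside $[N]\times\Lambda$. This leaves $O(1)$ choices of $x$ for each $Z$.
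\end{proof}

Put $D=(b-k+1)|\Lambda|$. A $k$-set $Y\notin\Gamma\cup\mc B$ is transversal, because any two of its vertices lie in one of its $(k-1)$-subsets. For $y\in Y$, let $B_y$ be the block containing $\overline{Y-y}$. Then $y$ is not over $B_y$. Let $o_y$ be the number of members of $O_{B_y}(y)$ that contain $Y-y$.

\step{2} If $Y\notin\Gamma\cup\mc B$, then $d_H(Y)=kD-\sum_{y\in Y}o_y$. Every $k$-set outside $\Gamma$ has codegree at most $kD$.

\begin{proof}
Let $Y\notin\Gamma$. If $Y+w$ is an edge, then $Y-y+w\in\Gamma$ for some $y\in Y$. For each $y$, at most $D$ vertices $w$ have this property. When $Y\notin\mc B$ there are exactly $D$, and $D-o_y$ of them give edges. No $w$ arises for two vertices $y,y'$, as the distinct blocks $B_y$ and $B_{y'}$ would then share $k-1$ points.
\end{proof}

\step{3} If $d_H(Y)=\ell$ for all $Y\notin\Gamma\cup\mc B$ and $d_H(Z)\ge\ell+1$ for all $Z\in\Gamma$, then $sat_t^r(n,p)\le(q+\ell/k+o(1))\binom nk$.

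\begin{proof}
The families $E_B$ have $O(n^{k-1})$ members in total, and every other edge has exactly $k$ of its $k$-subsets outside $\Gamma$. By (2), $k\,e(H)\le\ell\binom nk+kD|\mc B|+O(n^{k-1})$. Now apply (1) and Lemma~\ref{build}.
\end{proof}

We can now prove Theorem~\ref{large}(a). Since $sat_t^r(n,p)$ is nondecreasing in $t$, we may assume that $k$ divides $\ell$. Take $|\Lambda|=1$, $b=k-1+\ell/k$, and $E_B=\emptyset$ for all $B$. Members of $\Gamma$ have codegree $|V|-b$, and (2) gives $d_H(Y)=\ell$ for $Y\notin\Gamma\cup\mc B$. So (3) applies.

For Theorem~\ref{large}(b), split $V$ into two parts $V_1,V_2$ whose sizes differ by at most one. Take $|\Lambda|=1$, $b=k$ and $E_B=\emptyset$, but apply Theorem~\ref{girth} inside $V_1$ only. Thus $H$ consists of all $r$-subsets of $V$ that contain a block, and the proof of (1) still applies. This time let $\mc W$ consist of the $(k-1)$-subsets of $V_1$ that lie in no block and the $(k-1)$-sets with at least two vertices in $V_2$. A $k$-set $Y\notin\mc B$ has at most one vertex in $V_2$, so it has $k-1$ vertices in a block, and $d_H(Y)\ge1$. Hence Lemma~\ref{build} applies with $\ell=1$. We have
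\[
|\mc B|=\bigl(1-(k+1)2^{-k}+o(1)\bigr)\binom nk,\qquad
e(H)\le\frac nk\binom{|V_1|}{k-1}=\bigl(2^{1-k}+o(1)\bigr)\binom nk,
\]
and the required bound follows.

\medskip
It remains to prove Theorem~\ref{large}(c). When $k$ does not divide $\ell$, the $k$ terms in (2) cannot all be equal. We shall choose the families $O_B(x)$ so that exactly one of these terms is smaller than the others, by a prescribed amount. As is usual for designs, we first find a solution with integer weights of either sign.

Put $b=k-2+2k\cdot k!$, and call the elements of $[b]\times\Z_k$ \dfn{cells}. Transversal sets $X$ of cells and their projections $\overline X$ are defined as before, and $\xi(X)\in\Z_k$ is the sum of the second coordinates in $X$. Let $\mc Z$ and $\mc C$ be the families of transversal sets of $k$ cells and of $k+1$ cells, respectively. For $\alpha:\mc Z\to\Z$ and a transversal set $W$ of $k-1$ cells, put $\partial\alpha(W)=\sum_{Z\supset W}\alpha(Z)$.

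\step{4} There is $\alpha:\mc Z\to\Z$ such that $\partial\alpha(W)=\ind(\xi(W)=0)$ for all $W$.

\begin{proof}
Call an integer-valued function $f$ on the $(k-1)$-subsets of $[b]$ \dfn{attainable} if some $\alpha$ satisfies $\partial\alpha(W)=f(\overline W)\ind(\xi(W)=0)$ for all $W$. The attainable functions form a group, and we must show that it contains the constant $1$.

For a $(k-1)$-set $I\subset[b]$, a point $z\notin I$ and $c\in\Z_k$, let $\alpha_{I,z,c}$ be the indicator function of the sets $W+(z,c)$ with $\overline W=I$ and $\xi(W)=0$. Then
\[
\partial\alpha_{I,z,c}(W)=
\begin{cases}
\ind(\xi(W)=0)&\text{if }\overline W=I,\\
\ind((z,c)\in W)&\text{if }z\in\overline W\subset I+z,\\
0&\text{otherwise.}
\end{cases}
\]

First, every integral $(k-2)$-design $f$ of index $0$ on the $(k-1)$-sets is attainable. By Theorem~\ref{integral}(b), we may assume that $f$ vanishes on all sets containing some point $z$. Take $\alpha=\sum_{I\not\ni z}f(I)\alpha_{I,z,0}$. If $z\notin\overline W$, then $\partial\alpha(W)$ has the required value. If $z\in\overline W$, then $\partial\alpha(W)=\ind((z,0)\in W)\sum_{I\supset\overline W-z}f(I)=0$, as required.

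Second, for each $k$-set $J\subset[b]$, the function $f_J(I)=k\,\ind(I\subset J)$ is attainable. Let $\alpha'=\sum_{z\in J}\sum_{c\in\Z_k}\alpha_{J-z,z,c}$, and let $\alpha''$ be the indicator function of the sets $Z$ with $\overline Z=J$ and $\xi(Z)=0$. If $\overline W\subset J$, then $\partial\alpha'(W)=k\,\ind(\xi(W)=0)+k-1$ and $\partial\alpha''(W)=1$. Otherwise both vanish. So we may take $\alpha'-(k-1)\alpha''$.

Since $\binom{k-a}2$ divides $k!$ for $0\le a\le k-2$, Theorem~\ref{integral}(a) gives an integral $(k-2)$-design $\beta$ of index $k!$ on the $k$-subsets of $[b]$. The attainable function $f=\sum_J\beta(J)f_J$ is an integral $(k-2)$-design of index $2k\cdot k!=b-k+2$, and so is the constant $1$. Thus $1-f$ has index $0$ and is attainable. Therefore $1$ is attainable.
\end{proof}

For $\theta\in\Z_k^b$, let $\alpha_\theta$ be the translate of $\alpha$ under the map $(u,c)\mapsto(u,c+\theta_u)$. All the functions $\alpha_\theta$ have the same sum over $\mc Z$, and
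\[
\partial\alpha_\theta(W)=\ind\Bigl(\xi(W)=\sum_{u\in\overline W}\theta_u\Bigr).
\]
Put $g=k(b-k+1)$, which is the number of members of $\mc Z$ containing a given $W$, and put $\rho_0=kg\cdot b!$.

\step{5} There is an integer $\omega$ with the following property. For each integer $0\le\rho<\rho_0$ there are positive integers $m_\theta(Z,C)$, defined for $\theta\in\Z_k^b$ and for $Z\in\mc Z$, $C\in\mc C$ with $Z\subset C$, such that $\sum_Cm_\theta(Z,C)=\omega+\rho\,\alpha_\theta(Z)$ and $m(C):=\sum_Zm_\theta(Z,C)$ does not depend on $\theta$.

\begin{proof}
The bipartite inclusion graph between $\mc Z$ and $\mc C$ is connected. Hence any integer weights on its vertices, with equal totals on the two sides, are the vertex sums of an integer weighting of its edges; one may use just the edges of a spanning tree. Fix $\psi:\mc C\to\Z$ with the same total as $\alpha$. For each $\theta$, choose an edge weighting $\phi_\theta$ with vertex sums $\alpha_\theta$ on $\mc Z$ and $\psi$ on $\mc C$. Take an integer $\gamma>\rho_0\max|\phi_\theta(Z,C)|$, and put $m_\theta=\gamma+\rho\phi_\theta$ and $\omega=\gamma k(b-k)$.
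\end{proof}

All the numbers chosen so far depend only on $k$. Consequently, every sufficiently large $\ell$ can be written as
\[
\ell=kg(\nu-\omega)-\rho,\qquad 0\le\rho<\rho_0,\qquad \nu\equiv1\pmod{b!},\qquad \nu\ge\sum_{C\in\mc C}m(C).
\]
Fix such a representation, and choose pairwise disjoint sets $A_C\subseteq\Z_\nu$ with $|A_C|=m(C)$. We apply the general construction with $\Lambda=\Z_k\times\Z_\nu$, so that $D=g\nu$.

Fix a block $B$ and identify it with $[b]$. A vertex $(u,c,\zeta)$ over $B$ \dfn{belongs to} the cell $(u,c)$, and it \dfn{lies on} a polynomial $P$ over $\Z_\nu$ if $P(u)=\zeta$. Differences of distinct elements of $[b]$ are units in $\Z_\nu$. Hence, as in the usual Reed--Solomon construction, each transversal $k$-set over $B$ lies on a unique polynomial of degree less than $k$. We call its coefficient of degree $k-1$ the \dfn{level} of the $k$-set. Given a transversal $(k-1)$-set over $B$, a cell over another point of $B$, and $a\in\Z_\nu$, exactly one vertex of that cell extends the set to a $k$-set of level $a$.

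Let $E_B$ consist of the $r$-sets that, for some $C\in\mc C$, have one vertex in each cell of $C$ and lie on a polynomial of degree less than $k$ whose coefficient of degree $k-1$ is in $A_C$. A $k$-subset of such a set determines the polynomial, hence $C$, and hence the remaining vertex. So no two members of $E_B$ share $k$ vertices.

Let $x$ be a vertex over $[N]\setminus B$ with $\Z_k$-coordinate $c_x$. Define $\theta=\theta(B,x)$ by
\[
\theta_u=c_x+\ind(\text{the point $u$ of $B$ precedes the point below $x$ in $[N]$}).
\]
For each $C\in\mc C$, choose a map $\chi$ from $A_C$ to the $k$-subsets of $C$ that takes each value $Z$ exactly $m_\theta(Z,C)$ times. Let $O_B(x)$ consist of all $k$-sets that, for some $C$ and some $a\in A_C$, have level $a$ and one vertex in each cell of $\chi(a)$. Every such $k$-set lies in a member of $E_B$, and each member of $E_B$ contains exactly one of them.

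Since all the numbers $m_\theta(Z,C)$ are positive, the maps $\chi$ can be chosen so that any one prescribed $k$-set is not in $O_B(x)$. There are only $O(1)$ members of $\Gamma$ over $B$. For each of them, we reserve $\ell+1$ vertices $x$ and make such a choice. This ensures that every member of $\Gamma$ has codegree at least $\ell+1$.

\step{6} $d_H(Y)=\ell$ for every $Y\notin\Gamma\cup\mc B$.

\begin{proof}
Let $y\in Y$, let $W$ be the set of cells of $Y-y$ in $B_y$, and let $\theta=\theta(B_y,y)$. For each $Z\in\mc Z$ containing $W$, every level $a$ with $\chi(a)=Z$ gives exactly one member of $O_{B_y}(y)$ containing $Y-y$. By (5),
\[
o_y=\sum_{Z\supset W}\sum_{C\supset Z}m_\theta(Z,C)=g\omega+\rho\,\partial\alpha_\theta(W).
\]
Let $i_y$ be the number of points of $\overline Y$ that precede the point below $y$. Then $\sum_{u\in\overline W}\theta_u=(k-1)c_y+i_y=i_y-c_y$ in $\Z_k$. Thus $\partial\alpha_\theta(W)=1$ if $i_y=\sum_{v\in Y}c_v$ in $\Z_k$, and $\partial\alpha_\theta(W)=0$ otherwise. As $y$ runs over $Y$, the number $i_y$ takes each of the values $0,\dots,k-1$ once. Hence $\sum_yo_y=kg\omega+\rho$, and (2) gives $d_H(Y)=kg\nu-kg\omega-\rho=\ell$.
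\end{proof}

Theorem~\ref{large}(c) now follows from (3) and (6). \qed

\bigskip
\noindent{\bf Conclusion.} For each $r\ge3$, our results determine $sat_t^r(n,p)$ asymptotically for all but finitely many values of $t-p$. We have not determined it for the remaining small values. The first open case is $r=3$, $p=4$, $t=2$, where the coefficient of $\binom n2$ lies between $3/2$ and $7/4$. Our lower bound relies on the removal lemma and so has a weak error term. For $r=3$ and $t\ge p+3$, the construction has error $O(n)$, and it would be interesting to know whether the lower bound can be sharpened to match it.

\begin{thebibliography}{99}
\bibitem{AEHK} N. Alon, P. Erd\H os, R. Holzman and M. Krivelevich, On $K_k$-saturated graphs with restrictions on the degrees, J. Graph Theory 23 (1996), 1--20.
\bibitem{Bol} B. Bollob\'as, On generalized graphs, Acta Math. Acad. Sci. Hungar. 16 (1965), 447--452.
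\bibitem{Cal} A. Calbet, $K_r$-saturated graphs and the two families theorem, arXiv preprint, 2023.
\bibitem{Day} A. N. Day, Saturated graphs of prescribed minimum degree, Combin. Probab. Comput. 26 (2017), 201--207.
\bibitem{DP} M. Delcourt and L. Postle, Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings, arXiv preprint, 2022.
\bibitem{DH} D. A. Duffus and D. Hanson, Minimal $k$-saturated and color critical graphs of prescribed minimum degree, J. Graph Theory 10 (1986), 55--67.
\bibitem{EHM} P. Erd\H os, A. Hajnal and J. W. Moon, A problem in graph theory, Amer. Math. Monthly 71 (1964), 1107--1110.
\bibitem{GJKKL} S. Glock, F. Joos, J. Kim, M. K\"uhn and L. Lichev, Conflict-free hypergraph matchings, J. London Math. Soc. 109 (2024), e12899.
\bibitem{Gow} W. T. Gowers, Hypergraph regularity and the multidimensional Szemer\'edi theorem, Ann. of Math. 166 (2007), 897--946.
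\bibitem{GLL} R. L. Graham, S.-Y. R. Li and W.-C. W. Li, On the structure of $t$-designs, SIAM J. Algebraic Discrete Methods 1 (1980), 8--14.
\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, J. Combin. Theory Ser. A 15 (1973), 75--90.
\bibitem{Lov} L. Lov\'asz, Combinatorial Problems and Exercises, North-Holland, 1979.
\bibitem{NRS} B. Nagle, V. R\"odl and M. Schacht, The counting lemma for regular $k$-uniform hypergraphs, Random Structures Algorithms 28 (2006), 113--179.
\bibitem{Pik} O. Pikhurko, Results and open problems on minimum saturated hypergraphs, Ars Combin. 72 (2004), 111--127.
\bibitem{RSk} V. R\"odl and J. Skokan, Applications of the regularity lemma for uniform hypergraphs, Random Structures Algorithms 28 (2006), 180--194.
\bibitem{RS} M. Rolek and Z.-X. Song, Saturation numbers for Ramsey-minimal graphs, Discrete Math. 341 (2018), 3310--3320.
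\bibitem{RuSz} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, Colloq. Math. Soc. J\'anos Bolyai 18 (1978), 939--945.
\bibitem{Wil} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, Utilitas Math. 4 (1973), 207--215.
\end{thebibliography}

\end{document}
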